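\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}^n}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Entire curvature flows without concavity]
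{Entire curvature flows in Minkowski space without concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider entire hypersurfaces of Minkowski space that move by an arbitrary continuous, monotone function of their principal curvatures. We show that every entire achronal graph has exactly one viscosity evolution with fixed asymptotes, and that this evolution does not increase Lorentzian distance. For homogeneous speeds, the rescaled flow converges if and only if the initial graph has an asymptotic cone. If the speed is also smooth near the umbilic ray, we determine exactly which initial graphs become smooth and uniformly convex in finite time, and we show that their curvatures approach those of the expanding hyperboloid uniformly. These results need no concavity of the speed and no convexity or curvature bound for the data. For uniformly parabolic speeds that are concave or convex, every initial graph other than a null hyperplane becomes spacelike and classical at once.
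\end{abstract}

\maketitle

\section{Introduction}
\label{int}

We work in Minkowski space $\R^{n,1}$, with inner product
\[\la X,Y\ra=\sum_{i=1}^n x_iy_i-x_{n+1}y_{n+1}.\]
We write $J^\pm(p)$ for the closed future and past cones of a point $p$, and $\Hy$ for the set of future unit timelike vectors. An \emph{entire achronal graph} is the graph of a function in
\[\A=\{u:\R^n\to\R \mid |u(x)-u(y)|\leq|x-y|\text{ for all }x,y\}.\]
Where $u$ is $C^2$ and $|Du|<1$, the graph is spacelike. It then has a future unit normal $\nu$ and principal curvatures $\ka=(\ka_1,\dots,\ka_n)$, with the sign convention that $\ka=\one=(1,\dots,1)$ on $\Hy$.

Our subject is the motion of entire graphs $\M_t=\{(x,u(x,t))\mid x\in\R^n\}$ by
\be\label{flow}
\frac{\partial X}{\partial t}=G(\ka)\,\nu .
\ee
The only standing assumption on the speed is that
\be\label{G1}
\text{$G:\R^n\to\R$ is continuous, symmetric, and nondecreasing in each variable.}
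\ee
For the behavior at large times we add
\be\label{G2}
G(s\ka)=s^\al G(\ka)\quad\text{for all $s>0$, where $\al>0$,}
\ee
and for regularity we add
\be\label{G3}
\text{$G(\one)=1$ and $G$ is $C^\infty$ in some neighborhood of $\one$.}
\ee

\begin{rmk}
\label{rmk-ext}
Speeds that are usually defined only on a cone are included. For instance, $\sigma_k^{\al/k}$ is extended by zero outside the G{\aa}rding cone. Any positive, symmetric, monotone and homogeneous function $F$ on the positive cone is extended by $G(\ka)=\lim_{\e\downarrow0}F(\ka^++\e\one)$, where $\ka_i^+=\max\{\ka_i,0\}$. This extension is upper semicontinuous by monotonicity. It is lower semicontinuous by homogeneity, because $\ka^j\to\ka$ implies $(\ka^j)^+\geq(1-o(1))\ka^+$.
\end{rmk}

A condition at infinity is needed for uniqueness. For $u\in\A$ and $\omega\in\mathbb S^{n-1}$, set
\[\varphi_u(\omega)=\lim_{r\to\infty}\big(u(r\omega)-r\big)=\inf_{x\in\R^n}\big(u(x)-x\cdot\omega\big)\in[-\infty,\infty).\]
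We say that a flow has \emph{fixed asymptotes} if $\varphi_{u(\cdot,t)}$ and $\varphi_{-u(\cdot,t)}$ do not depend on $t$. Equivalently, all the $\M_t$ lie in the same closed null half-spaces. We compare two graphs by their Lorentzian distance
\[d(u,v)=\sup\left\{\sqrt{-\la X-Y,X-Y\ra}\ \middle|\ X\in\operatorname{graph}u,\ Y\in\operatorname{graph}v,\ X\in J^+(Y)\right\},\]
where $\sup\emptyset=0$. Thus $d(u,v)\in[0,\infty]$, and $d(u,v)=0$ exactly when $u\leq v$.

Entire flows in Minkowski space have so far been treated for particular classes of speeds. Ecker \cite{Ec} showed that every entire spacelike graph has a mean curvature flow defined for all time. Forced flows by the mean, scalar and Gauss curvatures were studied by Aarons \cite{Aa}, Bayard \cite{Bay}, and Bayard and Schn\"urer \cite{BS}. Andrews, Chen, Fang and McCoy \cite{ACFM} proved convergence to the hyperboloid for co-compact convex hypersurfaces and a large class of speeds. Our starting point is the work of Wang and Xiao \cite{WX1}, who replaced co-compactness by
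\be\label{WX}
\sqrt{|x|^2+C_0}<u_0(x)<\sqrt{|x|^2+C_1},\qquad C_1>C_0>0.
\ee
Their initial hypersurface is strictly convex, with bounds on its curvature and the derivatives of its curvature. Their speed is a power of a function whose dual is concave, vanishes on the boundary of the positive cone, and satisfies two further structure conditions. Later work treats $\sigma_k$ flows and their solitons \cite{WX2,WX3,QWW}, inverse $\sigma_k$ flows \cite{LWY1,LWY2}, and entire curves \cite{VZ}. Weak spacelike mean curvature flows in the sense of Brakke are studied in \cite{He}.

In general dimension, the fully nonlinear results above rest on curvature estimates that use some concavity of the speed. This leaves three basic questions. Is \eqref{flow} well posed for general speeds and general data? Which flows converge after rescaling? Which flows become smooth and approach the hyperboloid? The next three theorems answer these questions. Solutions are understood in the viscosity sense of Definition \ref{def}.

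\begin{theo}
\label{thm1}
Assume \eqref{G1}. For every $u_0\in\A$, equation \eqref{flow} has exactly one continuous solution $u$ on $\R^n\times[0,\infty)$ with $u(\cdot,0)=u_0$ and fixed asymptotes. It has the following properties.
\begin{enumerate}[(1)]
\item For two such solutions, $d(u(\cdot,t),v(\cdot,t))$ is nonincreasing in $t$.
\item If $u_0^j\to u_0$ locally uniformly and $G_j\to G$ uniformly, with $G_j$ as in \eqref{G1}, then the corresponding solutions converge locally uniformly on $\R^n\times[0,\infty)$.
\item The solution map commutes with the isometries of $\R^{n,1}$ that preserve time orientation.
\end{enumerate}
\end{theo}

We call this solution \emph{the flow} of $\M_0$. Under \eqref{G2}, put
\[\rho(t)=[(1+\al)t]^{\frac1{1+\al}},\qquad \tilde u(x,t)=\rho(t)^{-1}u(\rho(t)x,t).\]

\begin{theo}
\label{thm2}
Assume \eqref{G1} and \eqref{G2}, and let $u_0\in\A$. Then $\tilde u(\cdot,t)$ converges locally uniformly as $t\to\infty$ if and only if $s^{-1}u_0(sx)$ converges as $s\to\infty$. The limit is a self-expander, which depends only on $G$ and on this asymptotic cone.

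If \eqref{G3} also holds, then $\tilde u(\cdot,t)\to\sqrt{1+|x|^2}$ if and only if $u_0(x)/|x|\to1$ as $|x|\to\infty$. In that case, on each ball, $\tilde u(\cdot,t)$ is smooth for large $t$ and the convergence is in $C^\infty$.
\end{theo}

Control of the whole hypersurface is governed by the following condition on $\M_0$.

\medskip
\noindent\textbf{Condition B.} There is $D>0$ with the following property. For every $\theta\in\Hy$ there is a point $p_\theta$ such that, in Lorentz coordinates with origin $p_\theta$ and time axis $\theta$,
\be\label{B}
|x|\leq u_0(x)\leq|x|+D .
\ee

In other words, every inertial observer sees $\M_0$ within height $D$ of some light cone.

\begin{theo}
\label{thm3}
Assume \eqref{G1}--\eqref{G3}, and let $\M_t$ be the flow of an entire achronal graph $\M_0$. The following are equivalent.
\begin{enumerate}[(a)]
\item $\M_0$ satisfies Condition B.
\item For some $t\geq0$, $\M_t$ is a $C^2$ spacelike hypersurface whose principal curvatures lie between two positive constants.
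\item For all large $t$, the flow is smooth and spacelike, and $\sup_{\M_t}|\rho(t)\ka-\one|\to0$ as $t\to\infty$.
\end{enumerate}
Under (a), the flow is smooth and spacelike as soon as $\rho(t)\geq C_*D$. From then on, its second fundamental form $A$ satisfies, for every $k\geq1$,
\be\label{rate}
\sup_{\M_t}\left(|\rho\,\ka-\one|+\rho^{k+1}|\nabla^kA|\right)\leq C_k\frac D{\rho}.
\ee
The constants $C_*$ and $C_k$ depend only on $n$, $G$ and, for $C_k$, on $k$.
\end{theo}

\begin{coro}
\label{cor}
Assume \eqref{G1}--\eqref{G3}. The conclusions of Theorem \ref{thm3} hold in each of the following cases.
\begin{enumerate}[(i)]
\item $|x|\leq u_0(x)\leq\sqrt{|x|^2+D^2}$. Here $D/\rho$ in \eqref{rate} can be replaced by $D^{1+\al}/t$.
\item $\M_0$ lies in some cone $J^+(p)$ and is invariant under a group of isometries whose linear parts act co-compactly on $\Hy$.
\end{enumerate}
\end{coro}

Case (i) contains \eqref{WX}, and the uniformly convex co-compact data of \cite{ACFM} satisfy (b) at $t=0$. So the convergence proved in \cite{ACFM,WX1} holds for every monotone homogeneous speed satisfying \eqref{G3}, and it extends to data that are neither convex nor smooth.

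When the speed does have some concavity, the framework also yields classical solutions for all positive times. Our last result extends Ecker's theorem to fully nonlinear speeds and to achronal data.

\begin{theo}
\label{thm4}
Let $G$ satisfy \eqref{G1}, and \eqref{G2} with $\al=1$. Suppose that $G$ is concave or convex, and that for some $\Lambda\geq\lambda>0$,
\[\lambda s\leq G(\ka+se_i)-G(\ka)\leq\Lambda s\qquad\text{for all }\ka\in\R^n,\ s\geq0,\ 1\leq i\leq n .\]
If $\M_0$ is not a null hyperplane, then for $t>0$ its flow is a classical solution with $|Du|<1$ and $G^2\leq n\Lambda^2/(2\lambda t)$.
\end{theo}

\begin{rmk}
The condition on the asymptotes cannot be dropped. For $G=\sum\ka_i$, the translator $t+\log\cosh x_1$ is a classical solution whose asymptotes move, so it is not the flow of its initial graph. Similarly, the self-expanders of \cite{WX2} are asymptotic to $|x|+\varphi(x/|x|)$ with $\varphi>0$, and dilating them moves their asymptotes. By Theorem \ref{thm2}, the flow of such a self-expander converges to the hyperboloid after rescaling. This explains why \eqref{WX} can be removed, although \cite{WX1} points to these self-expanders as the reason for imposing it.
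\end{rmk}

\begin{rmk}
Under \eqref{G1}--\eqref{G3} alone, we do not claim smoothness before the time given in Theorem \ref{thm3}. Nor do we claim that the self-expander of a general cone is smooth. The examples of \cite{AMZ,NV} in related settings suggest that such statements need further hypotheses. In particular, we do not reprove the all-time smoothness obtained in \cite{ACFM,WX1} under their assumptions.
\end{rmk}

The main point of the proofs is that fixed asymptotes are equivalent to a universal bound on the Lorentzian displacement of the flow. This bound is invariant under isometries and survives locally uniform limits. A failure of comparison near infinity can therefore be moved to the origin.

Several tools are borrowed. Viscosity methods for geometric flows go back to Chen, Giga and Goto \cite{CGG} and Evans and Spruck \cite{ES}. Maximizing the Lorentzian distance between hypersurfaces is a known route to uniqueness for constant mean curvature; see Bonsante, Seppi and Smillie \cite{BSS}. Bonsante and Schlenker \cite{BoSc} use isometries to attain such a supremum in anti-de Sitter space. Our substitute for the Evans--Krylov theory is Savin's small perturbation theorem \cite{Sa}, in the parabolic form due to Y.~Wang \cite{YW}. Eventual smoothness is familiar from the weak inverse mean curvature flow \cite{HI}. Condition B plays a role like that of the Zygmund condition in the work of Bonsante and Seppi \cite{BoSe}.

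Section \ref{special} defines weak solutions and uses hyperboloids to prove the displacement bound. Theorem \ref{thm1} is proved in Section \ref{solv}. Section \ref{local} contains the local estimates and the proof of Theorem \ref{thm4}. Theorems \ref{thm2} and \ref{thm3} and Corollary \ref{cor} are proved in Section \ref{conv}.

\section{Special solutions and weak solutions of equation \eqref{flow}}
\label{special}

\subsection{Weak solutions}
The epigraphs of the functions in $\A$ are exactly the closed sets $E\neq\emptyset,\R^{n,1}$ with $E+J^+(0)=E$. Hence the isometries that preserve time orientation act on $\A$. From now on we simply call them isometries. They preserve $d$.

By the definition of $d$,
\be\label{dgraph}
d(u,v)\leq\delta\quad\Longleftrightarrow\quad u(x)-v(y)\leq\sqrt{|x-y|^2+\delta^2}\ \text{ for all }x,y.
\ee
We also have the triangle inequality
\be\label{triangle}
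d(u_1,u_3)\leq d(u_1,u_2)+d(u_2,u_3).
\ee
To see it, take a future timelike segment from $\operatorname{graph}u_3$ to $\operatorname{graph}u_1$. The line containing it meets $\operatorname{graph}u_2$. If the intersection point lies on the segment, it cuts the segment into pieces of length at most $d(u_2,u_3)$ and $d(u_1,u_2)$. Otherwise one of these two numbers already bounds the whole length.

For spacelike graphs, \eqref{flow} is equivalent to
\be\label{pde}
u_t=\G(Du,D^2u),\qquad \G(p,B)=w\,G\big(w^{-1}\gamma B\gamma\big),
\ee
where $w=\sqrt{1-|p|^2}$ and $\gamma=I+\frac{p\otimes p}{w(1+w)}$. Here $G$ of a symmetric matrix means $G$ of its eigenvalues. The function $\G$ is continuous for $|p|<1$ and nondecreasing in $B$, and $\G(0,B)=G(B)$.

\begin{defi}
\label{def}
Let $u:\R^n\times[0,T)\to\R$ be locally bounded, with $u(\cdot,t)\in\A$ for every $t$. A test function is a function $\phi$ for which $\phi$, $\phi_t$, $D\phi$ and $D^2\phi$ are continuous.

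We call $u$ a \emph{subsolution} if it is upper semicontinuous and, for every test function $\phi$, we have $\phi_t\leq\G(D\phi,D^2\phi)$ at each local maximum of $u-\phi$ where $t>0$ and $|D\phi|<1$. A \emph{supersolution} is defined with lower semicontinuity, local minima and the opposite inequality. A \emph{solution} is both.
\end{defi}

Nothing is required where $|D\phi|=1$. Classical spacelike solutions are solutions, by monotonicity of $G$.

The definition is invariant under isometries. Indeed, upper semicontinuity means that the set $\{(X,t)\mid x_{n+1}\leq u(x,t)\}$ is closed. The inequality says that a family of spacelike hypersurfaces touching this set locally from the future has normal velocity at most $G(\ka)$. The reflection $u\mapsto-u$ exchanges subsolutions and supersolutions, and replaces $G(\ka)$ by $-G(-\ka)$.

Since $|D\phi|<1$ is an open condition, two standard facts hold with their usual proofs \cite[Lemmas 4.2 and 6.1]{CIL}. First, the upper semicontinuous envelope of a locally bounded supremum of subsolutions is a subsolution. Second, so is the upper relaxed limit of a locally bounded sequence of subsolutions, also when the speeds vary and converge locally uniformly. The corresponding statements hold for supersolutions.

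\subsection{Hyperboloids}
The graph of $c\pm\sqrt{|x-y|^2+r(t)^2}$ has $\ka=\pm\one/r$ and normal velocity $\pm r'$. In particular, if \eqref{G2} holds and $G(\one)=1$, then
\be\label{z}
\z(x,t)=\sqrt{|x|^2+\rho(t)^2}
\ee
is a solution with fixed asymptotes and initial value $|x|$.

For a general speed, define $R(t)$ by
\[t=\int_0^{R(t)}\frac{dr}{1+|G(\one/r)|+|G(-\one/r)|}.\]
Then $R$ is continuous and increasing on $[0,\infty)$, it is $C^1$ for $t>0$, and $R(0)=0$. For $t>0$, the function $c+\sqrt{|x-y|^2+R(t)^2}$ is a strict classical supersolution, and $c-\sqrt{|x-y|^2+R(t)^2}$ is a strict classical subsolution.

\begin{lemm}
\label{lem-disp}
For a solution $u$ on $\R^n\times[0,T)$, the following are equivalent.
\begin{enumerate}[(i)]
\item $u$ has fixed asymptotes.
\item For all $x,y,t$,
\be\label{D0}
|u(x,t)-u(y,0)|\leq\sqrt{|x-y|^2+R(t)^2}.
\ee
\item For all $x,y,t,s$,
\be\label{D}
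|u(x,t)-u(y,s)|\leq\sqrt{|x-y|^2+R(|t-s|)^2}.
\ee
\end{enumerate}
\end{lemm}

\begin{proof}
Clearly (iii) implies (ii).

Assume (ii). Taking $x=r\omega$ and letting $r\to\infty$ gives $\varphi_{u(\cdot,t)}(\omega)\leq u(y,0)-y\cdot\omega$ for every $y$. Hence $\varphi_{u(\cdot,t)}\leq\varphi_{u(\cdot,0)}$. Taking $y=r\omega$ instead gives the opposite inequality. The same argument applies to $-u$, and (i) follows.

Assume (i), and fix $y$, $s<T'<T$ and $\e>0$. The functions $(\omega,t)\mapsto u(y+r\omega,t)-r$ are continuous on the compact set $\mathbb S^{n-1}\times[s,T']$. As $r\to\infty$ they decrease to
\[\varphi_{u(\cdot,t)}(\omega)+y\cdot\omega=\varphi_{u(\cdot,s)}(\omega)+y\cdot\omega\leq u(y,s).\]
By compactness, $u(x,t)<u(y,s)+|x-y|+\e$ for $t\in[s,T']$ and all large $|x|$. Consider
\[h(x,t)=u(y,s)+\sqrt{|x-y|^2+R(t-s+\e)^2}+\e+\frac\e{T'-t}.\]
We have $u<h$ for large $|x|$, at $t=s$, and for $t$ near $T'$. If $u>h$ somewhere in $\R^n\times[s,T')$, then $u-h$ has an interior maximum. This is impossible, because $|Dh|<1$ and $h$ is a strict supersolution. Letting $\e\to0$ gives
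\[u(x,t)-u(y,s)\leq\sqrt{|x-y|^2+R(t-s)^2}\qquad\text{for }t\geq s.\]
The same argument applied to $-u$ completes the proof of (iii).
\end{proof}

By \eqref{dgraph}, inequality \eqref{D} says that $d(u(\cdot,t),u(\cdot,s))\leq R(|t-s|)$ for all $s,t$. So \eqref{D0}, \eqref{D} and the property of having fixed asymptotes are invariant under isometries.

\begin{rmk}
\label{rmk-bounded}
A smooth family of complete spacelike embeddings that solves \eqref{flow} with bounded curvature on $[0,T]$ has fixed asymptotes. Indeed, the induced metrics are uniformly equivalent. For a null vector $\xi\neq0$, the function $\psi=\la X,\xi\ra$ satisfies $|\nabla\psi|=|\la\nu,\xi\ra|>0$ and $|\psi_t|=|G||\nabla\psi|$. The vector field $-\psi_t\nabla\psi/|\nabla\psi|^2$ is therefore bounded, and $\psi$ is constant along its trajectories. Hence the range of $\psi$ does not depend on $t$. So the solutions of \cite{ACFM} coincide with ours. The same is true for those of \cite{WX1}, which satisfy $u(x,t)-|x|\to0$.
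\end{rmk}

\section{Solvability of the initial value problem}
\label{solv}

In this section only \eqref{G1} is assumed.

\subsection{Comparison in the Lorentzian distance}

\begin{prop}
\label{prop-comp}
Let $u$ be a subsolution and $v$ a supersolution on $\R^n\times[0,T)$, both satisfying \eqref{D0}. Then
\[d(u(\cdot,t),v(\cdot,t))\leq d(u(\cdot,0),v(\cdot,0))\qquad\text{for }0\leq t<T.\]
\end{prop}

\begin{proof}
Write $d(t,s)=d(u(\cdot,t),v(\cdot,s))$ and $\delta=d(0,0)$. We may assume $\delta<\infty$. By \eqref{D0} and \eqref{triangle},
\be\label{c.1}
d(t,s)\leq\delta+R(t)+R(s).
\ee
Suppose that $d(t_1,t_1)>\delta$ for some $t_1$.

\emph{Step 1: a maximizing sequence.}
Fix $T'\in(t_1,T)$, and choose $\eta>0$ such that
\[m_0:=d(t_1,t_1)-\frac{2\eta}{T'-t_1}>\delta.\]
Since $R$ is continuous and $R(0)=0$, there is $K>0$ with
\be\label{c.2}
R(t)-Kt^2<m_0-\delta\qquad\text{for }0\leq t\leq T'.
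\ee
For $t,s\in[0,T')$, put
\[P(t,s)=K(t-s)^2+\frac\eta{T'-t}+\frac\eta{T'-s},\qquad m=\sup_{t,s}\big(d(t,s)-P(t,s)\big).\]
Then $m_0\leq m<\infty$ by \eqref{c.1}, and in particular $m>0$.

Choose times $t_j,s_j$ and points $X_j\in\operatorname{graph}u(\cdot,t_j)$, $Y_j\in\operatorname{graph}v(\cdot,s_j)$ such that $X_j-Y_j$ is future timelike, of length $\ell_j$, and $\ell_j-P(t_j,s_j)\to m$. We may assume $(t_j,s_j)\to(\bar t,\bar s)$. The lengths $\ell_j$ are bounded, so $\bar t,\bar s<T'$. If $\bar s=0$, then \eqref{c.1} and \eqref{c.2} give $m\leq\delta+R(\bar t)-K\bar t^{\,2}<m_0$, which is false. Thus $\bar s>0$, and likewise $\bar t>0$.

\emph{Step 2: moving the maximum to the origin.}
Apply an isometry that takes $Y_j$ to $0$ and $X_j$ to $\ell_je_{n+1}$. It takes $u$ and $v$ to a subsolution $u_j$ and a supersolution $v_j$ with
\[u_j(0,t_j)=\ell_j,\qquad v_j(0,s_j)=0.\]
These still satisfy \eqref{D0}. Hence $|u_j-\ell_j|$ and $|v_j|$ are at most $|x|+2R(T')$ on $\R^n\times[0,T']$. Since $d$ is invariant, \eqref{dgraph} and the definition of $m$ give
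\be\label{c.3}
u_j(x,t)-v_j(y,s)\leq\Psi(x,t,y,s):=\sqrt{|x-y|^2+(m+P(t,s))^2}.
\ee

Pass to a subsequence along which the closed subgraphs of $u_j$ and the closed epigraphs of $v_j$ converge in the sense of Kuratowski. The limits are the subgraph of the upper relaxed limit $\bar u$ of $u_j$, and the epigraph of the lower relaxed limit $\bar v$ of $v_j$. So $\bar u$ is a subsolution and $\bar v$ is a supersolution. Every point of either limit set is approached along the whole subsequence, so \eqref{c.3} holds for $\bar u$ and $\bar v$. On the other hand,
\[\bar u(0,\bar t)-\bar v(0,\bar s)\geq\lim\ell_j=m+P(\bar t,\bar s)=\Psi(0,\bar t,0,\bar s).\]
Therefore $\bar u(x,t)-\bar v(y,s)-\Psi$ attains its maximum at the interior point $(0,\bar t,0,\bar s)$, near which $\Psi$ is smooth.

\emph{Step 3: the contradiction.}
Let $H$ be the Hessian of $\Psi$ at this point. We apply the theorem on sums \cite[Theorem 3.2]{CIL} in the variables $(x,t)$ and $(y,s)$. It gives symmetric matrices $\hat B_1,\hat B_2$ of size $n+1$ such that $((0,\Psi_t),\hat B_1)$ lies in the closed superjet of $\bar u$ at $(0,\bar t)$, $((0,-\Psi_s),\hat B_2)$ lies in the closed subjet of $\bar v$ at $(0,\bar s)$, and
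\[\begin{pmatrix}\hat B_1&0\\0&-\hat B_2\end{pmatrix}\leq H+H^2 .\]
The function $\Psi$ depends on $x$ and $y$ only through $x-y$. Hence $H$ annihilates every vector $(\xi,0,\xi,0)$, and the spatial blocks $B_1,B_2$ of $\hat B_1,\hat B_2$ satisfy $B_1\leq B_2$.

Both spatial gradients vanish, and $\G$ is continuous near $p=0$. Definition \ref{def} therefore gives
\[\Psi_t\leq G(B_1)\leq G(B_2)\leq-\Psi_s .\]
But at this point $\Psi_t+\Psi_s=\eta(T'-\bar t)^{-2}+\eta(T'-\bar s)^{-2}>0$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Uniqueness follows from Lemma \ref{lem-disp} and Proposition \ref{prop-comp}. So does (1), since any time can be taken as the initial time. Statement (3) follows from uniqueness and the invariance of \eqref{D0}.

For existence we use Perron's method. Set
\begin{align*}
u^+(x,t)&=\inf_y\left(u_0(y)+\sqrt{|x-y|^2+R(t)^2}\right),\\
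u^-(x,t)&=\sup_y\left(u_0(y)-\sqrt{|x-y|^2+R(t)^2}\right).
\end{align*}
These functions are $1$-Lipschitz in $x$ and in $R$, so they are continuous. They satisfy
\[u_0-R\leq u^-\leq u_0\leq u^+\leq u_0+R.\]
By Section \ref{special}, $u^+$ is a supersolution and $u^-$ is a subsolution. A function $u$ has initial value $u_0$ and satisfies \eqref{D0} exactly when $u^-\leq u\leq u^+$.

Let $\mathcal S$ be the set of subsolutions that lie between $u^-$ and $u^+$, and let $u=\sup\mathcal S$. Suprema and semicontinuous envelopes preserve the $1$-Lipschitz condition in $x$. So the upper envelope of $u$ belongs to $\mathcal S$, and hence equals $u$.

We claim that the lower envelope $u_*$ is a supersolution. If not, some test function $\phi$ touches $u_*$ from below at a point $(x_0,t_0)$ with $t_0>0$, where $|D\phi|<1$ and $\phi_t<\G(D\phi,D^2\phi)$. Then $\phi(x_0,t_0)<u^+(x_0,t_0)$, since otherwise $\phi$ would touch the supersolution $u^+$ from below. Let
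\[\tilde\phi=\phi+\e-|x-x_0|^4-(t-t_0)^2 .\]
Choose first a small neighborhood $N$ of $(x_0,t_0)$ and then a small $\e>0$. We can arrange that $\tilde\phi$ is a classical subsolution in $N$ with $|D\tilde\phi|<1$ and $\tilde\phi<u^+$, and that $\tilde\phi<u$ near $\partial N$.

Consider the function equal to $\max\{u,\tilde\phi\}$ in $N$ and to $u$ elsewhere. It is locally, hence globally, $1$-Lipschitz in $x$, and so it belongs to $\mathcal S$. But it exceeds $u$ at some points near $(x_0,t_0)$. This contradiction proves the claim.

Proposition \ref{prop-comp} now gives $u\leq u_*$. Hence $u$ is a continuous solution, and it has fixed asymptotes by Lemma \ref{lem-disp}.

Finally, in (2) the functions $R_j$ associated with $G_j$ converge to $R$ locally uniformly. By \eqref{D}, the solutions $u^j$ are locally bounded and equicontinuous. Any subsequential limit is a solution with initial value $u_0$ that satisfies \eqref{D}. By uniqueness it is the flow of $u_0$. \qed

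\section{Local estimates}
\label{local}

\subsection{Local $C^k$ estimates near the hyperboloid}
We use the following result of Y.~Wang \cite[Theorem 1.1 and Corollary 1.2]{YW}. H\"older norms in space and time are parabolic.

\begin{theo}[Y.~Wang]
\label{thm-wang}
Let $\phi$ be a smooth solution of $u_t=\mathcal F(Du,D^2u)$ on the closure of $Q_r=B_r(x_0)\times(t_0-r^2,t_0]$, where $\mathcal F$ is nondecreasing in the matrix variable. Suppose that $\mathcal F$ is uniformly elliptic, with bounded first and second derivatives, on the $\delta$-neighborhood of the set of values of $(D\phi,D^2\phi)$. Then there are $\mu,C>0$ such that every viscosity solution $u$ in $Q_r$ with $|u-\phi|\leq\mu$ satisfies
\[\|u-\phi\|_{C^2(Q_{r/2})}\leq\delta,\qquad\|u-\phi\|_{C^{2,1/2}(Q_{r/2})}\leq C.\]
\end{theo}

As \cite{YW} points out, no information about $\mathcal F$ is required away from this neighborhood. In particular, the equation is only tested with gradients close to $D\phi$. So the theorem applies to solutions in the sense of Definition \ref{def} when $\phi$ is spacelike.

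Let $t_*=1/(1+\al)$, so that $\rho(t_*)=1$.

\begin{lemm}
\label{lem-eps}
Assume \eqref{G1}--\eqref{G3}, and let $a\geq1$. There is $\mu>0$, depending only on $n$, $G$ and $a$, with the following property. If $u$ is a solution with
\[|u-\z|\leq\e\leq\mu\qquad\text{on }B_{a+1}\times(t_*/2,2t_*),\]
then $u$ is smooth and spacelike on $Q=B_a\times(3t_*/4,3t_*/2)$, and
\[\|u-\z\|_{C^k(Q)}\leq C(n,G,a,k)\,\e\qquad\text{for every }k.\]
\end{lemm}

\begin{proof}
By symmetry and Euler's identity, $\partial G/\partial\ka_i(\one)=\al/n>0$. A smooth symmetric function of the eigenvalues is a smooth function of the matrix \cite{Ball}. Together with \eqref{G2}, this shows that $\G$ is smooth and uniformly elliptic near the values of $(D\z,D^2\z)$ on the closure of the larger cylinder.

Cover the closure of an intermediate cylinder by finitely many cylinders $Q_{r/2}$ and apply Theorem \ref{thm-wang}. For small $\mu$, we obtain a $C^{2,1/2}$ bound for $u$ there, with $(Du,D^2u)$ close to $(D\z,D^2\z)$. Schauder estimates then bound all derivatives of $u$ on a smaller cylinder.

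On that cylinder, $u-\z$ solves a linear homogeneous uniformly parabolic equation whose coefficients are bounded in every $C^k$. The interior estimates for this equation give the stated bound.
\end{proof}

\subsection{Local $C^1$ estimates for uniformly parabolic speeds}
In the rest of this section, $G$ is as in Theorem \ref{thm4}. As a function of symmetric matrices it is concave or convex, and $\lambda I\leq(G^{ij})\leq\Lambda I$ almost everywhere, where $G^{ij}$ denotes its derivative.

We need the following classical interior estimate; see \cite[Chapter XIV]{Li} and \cite{LW}.

\medskip
\noindent\textbf{(K)} Let $\mathcal F(p,B)$ be smooth for $|p|\leq L$. Suppose that it is uniformly elliptic and concave or convex in $B$, with $\mathcal F(p,0)=0$ and $|\mathcal F_p|\leq C(1+|B|)$. Then bounded smooth solutions of $u_t=\mathcal F(Du,D^2u)$ with $|Du|\leq L$ satisfy an interior $C^{2,\beta}$ estimate. The exponent $\beta>0$ and the bound depend only on $n$, $L$, $C$, the ellipticity constants, $\sup|u|$ and the cylinders involved.
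\medskip

We first set up an approximate problem. Mollify $G$ on the space of symmetric matrices with an $O(n)$-invariant kernel of radius $\e\leq1$, and subtract a constant so that the result $G_\e$ vanishes at $0$. Then $G_\e$ is smooth, and it has the same concavity or convexity and the same ellipticity constants as $G$. By the Lipschitz bound and Euler's identity for $G$,
\be\label{euler}
|G_\e-G|\leq C\e,\qquad |G_\e(A)-G_\e^{ij}(A)A_{ij}|\leq C\e .
\ee

Next, compose $u_0$ with the periodic $1$-Lipschitz map that folds $\R^n$ onto $[-1/\e,1/\e]^n$, mollify at scale $\e$, and multiply by $1-\e$. This gives smooth periodic functions that converge to $u_0$ locally uniformly. Let $u_\e$ be the smooth periodic solution of \eqref{pde} with these data and speed $G_\e$. The maximum principle bounds $|u_\e|$ and gives $|Du_\e|\leq1-\e$. By (K) and Schauder theory, $u_\e$ exists for all time. Since it is bounded, it has fixed asymptotes. By Theorem \ref{thm1}(2), $u_\e$ converges locally uniformly to the flow $u$ of $u_0$.

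On the graph of $u_\e$, parametrized as in \eqref{flow}, write
\[f_i=\frac{\partial G_\e}{\partial\ka_i},\qquad \Lop=\partial_t-G_\e^{ij}\nabla_i\nabla_j,\qquad v=-\la\nu,e_{n+1}\ra=\frac1{\sqrt{1-|Du_\e|^2}},\qquad\sigma=-\la X,X\ra .\]
We have $\nabla_i\nabla_jX=A_{ij}\nu$, $\nabla_i\nu=A_i^kX_k$, $\partial_t\nu=\nabla G_\e$ and $\partial_tA^i_j=\nabla^i\nabla_jG_\e-G_\e A^i_kA^k_j$. With the Codazzi equation, these give
\be\label{evol}
\begin{gathered}
\Lop G_\e=-G_\e\sum f_i\ka_i^2,\qquad \Lop v=-v\sum f_i\ka_i^2,\\
\Lop\sigma=2\sum f_i-2\Big(G_\e-\sum f_i\ka_i\Big)\la X,\nu\ra,\qquad|\nabla\sigma|^2=4\big(\la X,\nu\ra^2-\sigma\big).
\end{gathered}
\ee

Since $G_\e(0)=0$, at each point we can write $G_\e=\sum b_i\ka_i$ with $b_i\in[\lambda,\Lambda]$. This has two consequences. First, $\sum f_i\ka_i^2\geq\lambda G_\e^2/(n\Lambda^2)$. The maximum principle for the periodic function $G_\e^2$ then yields
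\be\label{speed}
G_\e^2\leq\frac{n\Lambda^2}{2\lambda t}.
\ee
Second, $\lambda|\ka_i|\leq|G_\e|+\Lambda\sum_{j\neq i}|\ka_j|$ for each $i$. Hence there is $\delta=\delta(n,\lambda,\Lambda)>0$ with
\be\label{kato}
\sum_jf_j\ka_j^2\geq(1+\delta)\max_if_i\ka_i^2-G_\e^2 .
\ee

The next estimate adapts the cutoff by Lorentzian distance that Cheng and Yau \cite{CY}, Bartnik \cite{Ba} and Ecker \cite{Ec} used for mean curvature.

\begin{lemm}
\label{lem-grad}
Let $t_0>0$ and $q=(x_0,u(x_0,t_0))$. Suppose that $J^+(q)\cap\M_{t_0}=\{q\}$ or that $J^-(q)\cap\M_{t_0}=\{q\}$. Then, near $(x_0,t_0)$, $u$ is a classical solution with $|Du|<1$ and $G^2\leq n\Lambda^2/(2\lambda t)$.
\end{lemm}

\begin{proof}
The reflection $u\mapsto-u$ preserves our class of speeds, so it is enough to treat the first case. By hypothesis, there is $a\in(0,1/2)$ such that $u(x,t_0)-u(x_0,t_0)<1-2a$ for $|x-x_0|=1$. Translate so that $q=(0,a)$.

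Choose $\tau\in(0,t_0/2)$ such that, for all small $\e$,
\[|u_\e(x,t)-u(x,t_0)|\leq a/4\qquad\text{for }|x|\leq1,\ |t-t_0|\leq\tau.\]
On this set $|u_\e|\leq2$, and $u_\e<1$ where $|x|=1$. Note that $\sigma=u_\e^2-|x|^2\leq4$. Define
\[\zeta=\sigma-\frac{a^2}8-\frac{4(t-t_0)^2}{\tau^2},\qquad\Omega=\{|x|<1,\ |t-t_0|<\tau,\ u_\e>|x|,\ \zeta>0\}.\]
Then $\zeta=0$ on $\partial\Omega$. For $|x|\leq a/8$ we have $u_\e\geq5a/8$ and $\sigma\geq3a^2/8$. So $\Omega$ contains a neighborhood $N$ of $(0,t_0)$, independent of $\e$, on which $\zeta\geq a^2/8$.

Below, $c$ and $C$ denote positive constants independent of $\e$. On $\Omega$ we have $-\la X,\nu\ra=v\,(u_\e-x\cdot Du_\e)$ and $u_\e-|x|\geq\sigma/3\geq a^2/24$. Hence $a^2v/24\leq-\la X,\nu\ra\leq3v$. By \eqref{euler} and \eqref{evol},
\be\label{zeta}
\Lop\zeta\leq Cv,\qquad|\nabla\zeta|^2\geq cv^2-16 .
\ee

Let $k=2/\delta$, and consider a maximum point of $\log v+k\log\zeta$ in $\Omega$. In a principal frame $\{\tau_i\}$ we have $\nabla_iv=-\ka_i\la\tau_i,e_{n+1}\ra$ and $\sum\la\tau_i,e_{n+1}\ra^2=v^2-1$. Therefore, at the maximum,
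\[S:=k^2\sum f_i\frac{(\nabla_i\zeta)^2}{\zeta^2}=\sum f_i\frac{(\nabla_iv)^2}{v^2}\leq\max_if_i\ka_i^2 .\]
Using \eqref{evol}--\eqref{zeta}, we obtain there
\[0\leq\Lop(\log v+k\log\zeta)=-\sum f_i\ka_i^2+S+k\frac{\Lop\zeta}\zeta+\frac Sk\leq-\frac\delta2S+C+\frac{Cv}\zeta .\]
Multiply by $\zeta^2$ and use $\zeta\leq4$ and $v\geq1$. This gives $|\nabla\zeta|^2\leq Cv$. By \eqref{zeta}, $v\leq C$ at the maximum. Thus $v\zeta^k\leq C$ on $\Omega$, and so $v\leq C$ on $N$.

Now (K) gives a $C^{2,\beta}$ bound for $u_\e$ near $(0,t_0)$ that does not depend on $\e$. Letting $\e\to0$ and using \eqref{speed} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}
It remains to rule out null segments; compare the result of Bartnik and Simon \cite{BaSi} for mean curvature. Fix $t_0>0$, and suppose that Lemma \ref{lem-grad} does not apply at some $q\in\M_{t_0}$. Then $\M_{t_0}$ contains a second point that is causally related to $q$. By achronality, the line $\ell$ through these two points is null. The Lipschitz condition shows that $\ell\cap\M_{t_0}$ is a closed interval, and it has more than one point.

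Suppose that this interval has a future endpoint $q'$. A point of $J^+(q')$ that is not on $\ell$ is timelike related to the earlier points of the interval, so it is not on $\M_{t_0}$. Hence $J^+(q')\cap\M_{t_0}=\{q'\}$. By Lemma \ref{lem-grad}, $\M_{t_0}$ is spacelike near $q'$. This is impossible, because a null segment of $\M_{t_0}$ ends at $q'$. In the same way, the interval has no past endpoint.

Thus $\ell\subset\M_{t_0}$, that is, $u(x_0+r\omega,t_0)=u(x_0,t_0)+r$ for some $x_0$, some unit vector $\omega$ and all $r\in\R$. Letting $r\to\pm\infty$ in the Lipschitz condition gives
\[u(x,t_0)=u(x_0,t_0)+(x-x_0)\cdot\omega .\]
So $\M_{t_0}$ is a null hyperplane. Since the asymptotes are fixed, $\M_0$ lies in both closed half-spaces bounded by it. Hence $\M_0$ is this hyperplane, contrary to assumption. Therefore Lemma \ref{lem-grad} applies at every point. \qed

\section{Convergence}
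\label{conv}

Throughout this section we assume \eqref{G1} and \eqref{G2}. If $u$ is the flow of $u_0$ and $s>0$, then
\[u^s(x,t)=s^{-1}u(sx,s^{1+\al}t)\]
is a solution with fixed asymptotes. It is therefore the flow of $u^s_0(x)=s^{-1}u_0(sx)$. We have
\be\label{scale}
\tilde u(\cdot,t)=u^{\rho(t)}(\cdot,t_*),\qquad u^s(x,t)=\rho(t)\,\tilde u\big(x/\rho(t),s^{1+\al}t\big).
\ee

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose that $u_0^s\to\psi$ as $s\to\infty$. The convergence is locally uniform, because these functions are $1$-Lipschitz. By Theorem \ref{thm1}(2), $u^s$ converges locally uniformly to the flow $V$ of $\psi$. Since $\psi$ is homogeneous of degree one, uniqueness gives $V^s=V$ for every $s$. Hence $V(x,t)=\rho(t)U(x/\rho(t))$ with $U=V(\cdot,t_*)$, so $U$ is a self-expander. By \eqref{scale}, $\tilde u(\cdot,t)\to U$.

Conversely, suppose that $\tilde u(\cdot,t)\to U$. By \eqref{scale}, $u^s(x,t)\to\rho(t)U(x/\rho(t))$ as $s\to\infty$, for each $t>0$. By \eqref{D0}, $|u^s(x,t)-u_0^s(x)|\leq R(t)$ for all $s$. Since $R(t)\to0$ as $t\to0$, it follows that $u_0^s(x)$ converges, and that its limit is $\lim_{r\downarrow0}rU(x/r)$.

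Now assume \eqref{G3}. The flow of $|x|$ is $\z$. By the two preceding paragraphs, $\tilde u(\cdot,t)\to\sqrt{1+|x|^2}$ exactly when $u_0^s\to|x|$, that is, when $u_0(x)/|x|\to1$. In that case $u^s\to\z$ locally uniformly in space and time. Lemma \ref{lem-eps} and \eqref{scale} then give smoothness and $C^\infty$ convergence on every ball.
\end{proof}

To pass from balls to the whole hypersurface, we use all Lorentz frames at once. Assume \eqref{G3} and Condition B. We call the coordinates in \eqref{B} the \emph{$\theta$-frame}. For a point $X$, let $r_\theta(X)$ be the length $|x|$ of its spatial part in that frame. By Theorem \ref{thm1}(1) and (3), in every $\theta$-frame
\be\label{sandwich}
\z(x,t)\leq u(x,t)\leq\z(x,t)+D .
\ee

\begin{lemm}
\label{lem-cover}
If $\rho=\rho(t)\geq6D$, then for every $X\in\M_t$ there is $\theta\in\Hy$ with $r_\theta(X)<2\rho$.
\end{lemm}

\begin{proof}
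Suppose that $r=r_\theta(X)\geq2\rho$. It is enough to find $\theta'$ with $r_{\theta'}(X)\leq3r/4$, since we can then iterate.

After a rotation, $X=re_1+he_{n+1}$ in the $\theta$-frame. By \eqref{sandwich},
\[r\leq h\leq r+\rho/4+D\leq5r/3 .\]
Let $\theta'=\frac34e_1+\frac54e_{n+1}$. The component of $X-p_\theta$ orthogonal to $\theta'$ has length $(5r-3h)/4\leq r/2$.

Next we compare the two origins. Put $q=p_\theta-p_{\theta'}$. By \eqref{B}, the point $p_\theta+D\theta$ lies in the epigraph of $\M_0$, and this epigraph lies in $J^+(p_{\theta'})$. So $q+D\theta\in J^+(0)$. By symmetry, $-q+D\theta'\in J^+(0)$.

The sum of these two future causal vectors is $D(\theta+\theta')$, whose component along $\theta'$ is $9D/4$. Hence the component of $q+D\theta$ orthogonal to $\theta'$ has length at most $9D/4$. That of $D\theta$ has length $3D/4$, so that of $q$ has length at most $3D$. Therefore
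\[r_{\theta'}(X)\leq r/2+3D\leq r/2+\rho/2\leq3r/4.\qedhere\]
\end{proof}

\begin{lemm}
\label{lem-roll}
Let $\M$ be an entire $C^2$ spacelike graph with $1/b\leq\ka_i\leq b'$ for some constants $b,b'>0$. Then $\M$ satisfies Condition B with $D=b$.
\end{lemm}

\begin{proof}
A curve of finite length in $\M$ has a Gauss image of finite length, and so a bounded one. The curve therefore has finite Euclidean length. Since $\M$ is closed in $\R^{n,1}$, it follows that $\M$ is complete. The Gauss map multiplies lengths by at least $1/b$, so it is a covering of $\Hy$, and hence a $C^1$ diffeomorphism. Let $X(\vartheta)$ be its inverse.

Fix $\theta\in\Hy$, and take $p_\theta=X(\theta)-b\theta$ as the origin. Along a unit speed geodesic $\vartheta(s)$ in $\Hy$ with $\vartheta(0)=\theta$, put $y(s)=-\la X(\vartheta),\vartheta\ra-b$. Then $y'=-\la X,\vartheta'\ra$, so $y(0)=y'(0)=0$. Moreover,
\[y''-y=b-\la A^{-1}\vartheta',\vartheta'\ra\geq0 .\]
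Hence $y\geq0$. That is, $-\la X(\vartheta),\vartheta\ra\geq b$ for every $\vartheta\in\Hy$.

Since $\M$ is the graph of a convex function, it lies to the future of each tangent plane. So every $Y\in\M$ satisfies $-\la Y,\vartheta\ra\geq b>0$ for all $\vartheta\in\Hy$, and thus $Y\in J^+(0)$. This is the lower bound in \eqref{B}. The upper bound follows from $b\theta\in\M$ and the Lipschitz condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Assume (a). Let $\mu$ be given by Lemma \ref{lem-eps} with $a=3$, and set $C_*=\max\{6,1/\mu\}$. Fix $t$ with $\rho=\rho(t)\geq C_*D$. Since $\z^\rho=\z$, inequality \eqref{sandwich} gives
\[|u^\rho-\z|\leq D/\rho\leq\mu\]
in every $\theta$-frame. By Lemma \ref{lem-eps}, the flow is smooth and spacelike near each point of $\M_t$ with $r_\theta<3\rho$. Scaling back the estimate of that lemma gives the bound \eqref{rate} at these points. By Lemma \ref{lem-cover}, these points exhaust $\M_t$ as $\theta$ varies. This proves \eqref{rate} and (c).

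Clearly (c) implies (b).

Assume (b). By Lemma \ref{lem-roll} there is $b>0$ such that, for every $\theta$, some frame with time axis $\theta$ gives
\[|x|\leq u(x,t)\leq|x|+b .\]
The first inequality is equivalent to $\varphi_{u(\cdot,t)}\geq0$. The asymptotes are fixed in every frame, so $u_0\geq|x|$ as well. By \eqref{D0}, $u_0\leq|x|+b+R(t)$. Thus (a) holds with $D=b+R(t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In case (i), the hypothesis is invariant under Lorentz transformations, so Condition B holds with $p_\theta=0$. Let $t_D=D^{1+\al}/(1+\al)$. In every such frame, Theorem \ref{thm1}(1) gives $\z(x,t)\leq u(x,t)\leq\z(x,t+t_D)$. Hence $|u^\rho-\z|\leq C(D/\rho)^{1+\al}$ on the cylinder of Lemma \ref{lem-eps}. The proof of Theorem \ref{thm3} then gives the improved rate.

In case (ii), choose a compact set $\mathcal K\subset\Hy$ whose translates under the linear parts cover $\Hy$. Fix a point $Y\in\M_0$. For $D$ large, $p+D\theta\in J^+(Y)$ for every $\theta\in\mathcal K$. So \eqref{B} holds for $\theta\in\mathcal K$ with $p_\theta=p$. Applying the group gives \eqref{B} for all $\theta\in\Hy$, with the same $D$.
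\end{proof}

\end{document}
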